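\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A Short Proof of the Criterion for Dimension Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiltshire-Gordon proved that the finitely generated representations of a category over a commutative ring all have finite length exactly when the ring is Artinian, the hom-sets are finite, and there is a homological modulus. We give a short, self-contained proof. One elementary lemma about composition series yields both the modulus and the finiteness of the hom-sets. In particular, Zel$'$manov's theorem on monoid algebras, an input to the original proof, is proved along the way.
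\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero commutative ring $k$. A group, monoid, or category is \textbf{dimension zero over $k$} when each of its finitely generated representations has a composition series. For groups and monoids this condition is very restrictive.

\begin{thm}[Connell \cite{Connell} for groups; Zel$'$manov \cite{Zelmanov} for monoids] \label{thm:monoid}
If a monoid $M$ is dimension zero over $k$, then $M$ is finite and $k$ is Artinian.
\end{thm}

Categories allow more: a dimension zero category may have infinitely many nonisomorphic objects. Wiltshire-Gordon \cite{WG} found the exact criterion, recalled below as Theorem \ref{thm:detection}. His proof builds on Theorem \ref{thm:monoid}. This note proves the criterion from scratch, including Theorem \ref{thm:monoid} as the one-object case. Apart from the basic properties of length, the only fact quoted is that a commutative Artinian ring has finite length over itself \cite[Proposition 6.8 and Theorem 8.5]{AM}.

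\subsection{Definitions}
Let $\D$ be a nonempty small category. A \textbf{representation} is a functor $V$ from $\D$ to $k$-modules; we abbreviate $V(f)(v)$ to $fv$. It is \textbf{finitely generated} if some finite list of vectors $v_i \in V(d_i)$ is contained in no proper subrepresentation. Write $kX$ for the free $k$-module on a set $X$, and $\ell(N)$ for the length, possibly infinite, of a $k$-module $N$.

The representation $P^d = k\Hom(d,-)$ is generated by $1_d$, and the subrepresentation generated by any vector $v \in V(d)$ is a quotient of $P^d$ via $f \mapsto fv$. Thus $\D$ is dimension zero exactly when every $P^d$ has finite length.

\begin{rem}
In \cite{WG}, finite generation is also phrased so as to require that the $k$-modules $V(d_i)$ be finitely generated. This makes no difference when the hom-sets are finite. In general one must use the usual definition above, as in \cite[Definition 1.4]{Gitlin}, since otherwise every group would be dimension zero over every field. The convention $k \neq 0$ is needed for a similar reason.
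\end{rem}

\subsection{Results}
Let $S(x,y) \subseteq \End(x)$ consist of the composites $x \to y \to x$. Its span $kS(x,y)$ is a two-sided ideal of the algebra $k\End(x)$, which acts on $P^d(x)$ by post-composition.

\begin{defn}[{\cite[Definitions 1.3 and 1.4]{WG}}]
The relation $x \leq_d y$ holds when some element of $kS(x,y)$ acts on $P^d(x)$ as the identity. A \textbf{homological modulus} assigns to each object $d$ a finite set of objects $\mu(d)$ such that every object $x$ satisfies $x \leq_d y$ for some $y \in \mu(d)$.
\end{defn}

\noindent
In \cite{WG} the relation is expressed through the matrices $M_s$ by which the arrows $s \in S(x,y)$ act in the basis $\Hom(d,x)$ of $P^d(x)$.

\begin{thm}[Wiltshire-Gordon {\cite[Theorem 1.5]{WG}}] \label{thm:detection}
The following are equivalent.
\begin{enumerate}
\item The category $\D$ is dimension zero over $k$.
\item The ring $k$ is Artinian, all hom-sets of $\D$ are finite, and $\D$ has a homological modulus over $k$.
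\end{enumerate}
\end{thm}

The implication $(2) \Rightarrow (1)$ is a count of lengths. The converse comes from two propositions, of which the first gives the finiteness assertions and the second gives the modulus.

\begin{prop} \label{prop:finite}
Let a monoid $M$ act on the left of a set $X$. If $kM$ and $kX$ have finite length as left $kM$-modules, then $k$ is Artinian and $X$ is finite.
\end{prop}

\noindent
Taking $X = M$ gives Theorem \ref{thm:monoid}.

\begin{prop} \label{prop:support}
Suppose $\D$ is dimension zero over $k$. Let $E_1, \ldots, E_n$ be the composition factors of $P^d$, and put $\sigma(x) = \{ i : E_i(x) \neq 0 \}$. Then $x \leq_d y$ if and only if $\sigma(x) \subseteq \sigma(y)$.
\end{prop}

\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{thm:detection} known to us is the one in \cite{WG}. There, $(1) \Rightarrow (2)$ uses Zel$'$manov's theorem (see also \cite[p.~172]{Okninski}) to make the hom-sets finite, and then semiperfect rings, Krull--Schmidt categories, and projective covers to build the modulus. Here both steps rest on Lemma \ref{lem:key}. For $(2) \Rightarrow (1)$, the original proof passes through effective contexts and a block-matrix reconstruction theorem. These give further information that we do not pursue; for the criterion, Observation \ref{obs:vanish} is enough.

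We keep two ideas from \cite[\S 3.4]{WG}: measuring length at the objects of $\mu(d)$, and sorting all objects into finitely many types using the composition factors of $P^d$. Proposition \ref{prop:support} is implicit there in the language of indecomposable projectives. Observation \ref{obs:evaluate} is standard; see Bouc and Th\'evenaz \cite[\S 2]{BT}. The minimal choice in Lemma \ref{lem:key} adapts the classical way of finding idempotents in Artinian rings, and multiplying elements of $1+I$ is the usual way of combining local units \cite{Tominaga}. The plan of forcing finiteness by exhibiting a finite-dimensional one-sided ideal is familiar from Hopf algebras; see Sweedler \cite{Sweedler} and the extension of Connell's theorem by Liu and Zhang \cite{LZ}. For monoids such an ideal is not enough, since an infinite monoid may have a zero element. We overcome this by using the action of the monoid on its principal left ideals.

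\section{Supporting results and an example}

\subsection{Evaluating at an object}

\begin{obs} \label{obs:vanish}
Let $Q$ be a subquotient of $P^d$. If $x \leq_d y$ and $Q(y) = 0$, then $Q(x) = 0$.
\end{obs}
\begin{proof}
Some element of $kS(x,y)$ acts as the identity on $P^d(x)$, and hence on $Q(x)$. But every arrow in $S(x,y)$ acts on $Q(x)$ through $Q(y) = 0$.
\end{proof}

\begin{obs} \label{obs:evaluate}
If a representation $V$ has a composition series with factors $E_1, \ldots, E_n$, then the $k\End(x)$-module $V(x)$ has a composition series whose factors are the nonzero $E_i(x)$.
\end{obs}
\begin{proof}
A simple representation $E$ is generated by any one of its nonzero vectors:
\begin{equation} \label{eq:simple}
E(y) = k\Hom(x,y)\, v \qquad \text{for all $y$, whenever } 0 \neq v \in E(x).
\end{equation}
Taking $y = x$ shows that $E(x)$ is simple or zero. Now evaluate the given series at $x$ and delete repetitions.
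\end{proof}

\subsection{An element with small image}

\begin{lem} \label{lem:key}
Let $A$ be a left Artinian $k$-algebra, $I$ a two-sided ideal, and $V$ a left $A$-module with a composition series whose factors are $E_1, \ldots, E_n$. Then some $a \in 1 + I$ satisfies
$$
\ell(aV) \; \leq \sum_{i \,:\, IE_i = 0} \ell(E_i).
$$
\end{lem}
\begin{proof}
The set $1+I$ is closed under multiplication. Among its elements, choose $u$ so that the left ideal $Au$ is minimal. We claim that $u$ kills every simple module $E$ with $IE \neq 0$. Suppose instead that $uv \neq 0$ for some $v \in E$. Then $Iuv = IAuv = IE = E$, so $(1-b)uv = 0$ for some $b \in I$. Minimality gives $u \in A(1-b)u$, whence $uv = 0$, a contradiction.

It now suffices to prove $\ell(u^nV) \leq \sum_{i=1}^n \ell(uE_i)$ and take $a = u^n$. This is clear for $n = 0$. For $n > 0$, let $W$ be the last proper term of the series, with $V/W = E_n$. Multiplication by $u^{n-1}$ maps $uV$ onto $u^nV$, and maps $uV \cap W$ into $u^{n-1}W$. Since $uV/(uV \cap W) \cong uE_n$, we get $\ell(u^nV) \leq \ell(u^{n-1}W) + \ell(uE_n)$, and induction finishes the proof.
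\end{proof}

\subsection{Example: the simplex category}
The following illustration is not used in the proofs.

\begin{ex}
Let $k$ be a field, and let $\Delta$ be the category of ordered sets $x = \{1, \ldots, x\}$, $x \geq 1$, with weakly increasing maps. By the Dold--Kan correspondence \cite[\S 8.4]{Weibel}, $\Delta$ is dimension zero and has one simple representation $E_j$ for each $j \geq 0$, with $\dim E_j(x) = \binom{x-1}{j}$. Since
$$
\dim P^d(x) = \binom{x+d-1}{d} = \sum_{j=0}^{d} \binom{d}{j} \binom{x-1}{j},
$$
the simples occurring in $P^d$ are $E_0, \ldots, E_d$. By Proposition \ref{prop:support}, $x \leq_d y$ exactly when $\min(x, d+1) \leq y$. This recovers the modulus $\mu(d) = \{d+1\}$ of \cite[\S 2.2]{WG} over a field.
\end{ex}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:finite}}
Put $A = kM$. The augmentation makes $k$ a quotient ring of $A$, so $\ell(k) < \infty$ and $k$ is Artinian.

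The set $\Lambda = \{ Ms : s \in M \}$ of principal left ideals of $M$ is finite. Indeed, any $r$ distinct members may be listed as $Ms_1, \ldots, Ms_r$ with none contained in an earlier one. Then $s_j \notin Ms_1 \cup \cdots \cup Ms_{j-1}$, so the left ideals $k(Ms_1 \cup \cdots \cup Ms_j)$ of $A$ increase strictly, and $r$ is at most the length of $A$ as a left module.

The monoid acts on $\Lambda$ from the right by $Ms \cdot t = Mst$. Let $I$ be the annihilator of the right $A$-module $k\Lambda$. It is a two-sided ideal, and $\ell(A/I) < \infty$ because $A/I$ embeds $k$-linearly in $\End_k(k\Lambda)$. Every simple left module killed by $I$ is a quotient of $A/I$. So Lemma \ref{lem:key}, applied to $V = kX$, gives an element $a \in 1 + I$ with $\ell(a \cdot kX) < \infty$. Write $a = \sum_{s \in T} a_s s$ with $T \subseteq M$ finite and $a_s \in k$. Since $a$ acts as the identity on $k\Lambda$, it fixes the basis vector $[M]$:
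\begin{equation} \label{eq:one}
\sum_{s \in T} a_s [Ms] = [M].
\end{equation}
Since $a \cdot kX$ is finitely generated over $k$, there is a finite set $F \subseteq X$ with
\begin{equation} \label{eq:zero}
\sum_{s \in T} a_s [sz] \in kF \qquad \text{for all } z \in X.
\end{equation}

Suppose $X$ is infinite. A function on an infinite set is constant or injective on some infinite subset. Applying this to the elements of $T$ in turn, we find an infinite $Y \subseteq X$ on which each $s \in T$ is constant or injective. Let
$$
L = \{ s \in M : s \text{ is constant on } Y \}.
$$
Then $1 \notin L$, and $s \in L$ if and only if $Ms \subseteq L$. Adding the coefficients in \eqref{eq:one} of the members of $\Lambda$ not contained in $L$ gives
$$
\sum_{s \in T \setminus L} a_s = 1.
$$
Now enlarge $F$ to contain the single value taken on $Y$ by each $s \in T \cap L$. Each $s \in T \setminus L$ is injective on $Y$, so it sends only finitely many points of $Y$ into $F$. Hence some $z \in Y$ has $sz \notin F$ for all $s \in T \setminus L$. For this $z$, adding the coefficients in \eqref{eq:zero} of the points outside $F$ gives
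$$
\sum_{s \in T \setminus L} a_s = 0.
$$
This contradicts $k \neq 0$. \qed

\subsection{Proof of Proposition \ref{prop:support}}
If $x \leq_d y$, then $\sigma(x) \subseteq \sigma(y)$ by Observation \ref{obs:vanish}.

Conversely, suppose $\sigma(x) \subseteq \sigma(y)$. Put $A = k\End(x) = P^x(x)$ and $I = kS(x,y)$. By Observation \ref{obs:evaluate}, $A$ is left Artinian, and the $A$-module $P^d(x)$ has a composition series with factors $E_i(x)$ for $i \in \sigma(x)$. For each such $i$, both $E_i(x)$ and $E_i(y)$ are nonzero, so two uses of \eqref{eq:simple} give
$$
I E_i(x) = k\Hom(y,x) \; k\Hom(x,y) \, E_i(x) = k\Hom(y,x) \, E_i(y) = E_i(x) \neq 0.
$$
The sum in Lemma \ref{lem:key} is therefore empty, and some $a \in 1+I$ kills $P^d(x)$. Then $1 - a \in I$ acts as the identity on $P^d(x)$, so $x \leq_d y$. \qed

\subsection{Proof of Theorem \ref{thm:detection}}
Assume (1). For any objects $d$ and $x$, Observation \ref{obs:evaluate} shows that $k\End(x) = P^x(x)$ and $k\Hom(d,x) = P^d(x)$ have finite length over $k\End(x)$. By Proposition \ref{prop:finite}, $k$ is Artinian and $\Hom(d,x)$ is finite. For fixed $d$, the function $\sigma$ of Proposition \ref{prop:support} takes at most $2^n$ values. Let $\mu(d)$ consist of one object for each value taken. By that proposition, $\mu$ is a homological modulus.

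Assume (2), with modulus $\mu$, and fix $d$. By Observation \ref{obs:vanish}, every nonzero subquotient of $P^d$ is nonzero at some $y \in \mu(d)$. So the nonnegative integer
$$
\sum_{y \in \mu(d)} \ell(W(y)) \; \leq \; \ell(k) \sum_{y \in \mu(d)} \lvert \Hom(d,y) \rvert \; < \; \infty
$$
increases strictly whenever the subrepresentation $W \subseteq P^d$ does. Thus every $P^d$ has finite length, and $\D$ is dimension zero. \qed

\begin{thebibliography}{Tom76}

\bibitem[AM69]{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[BT18]{BT}
S.~Bouc and J.~Th\'evenaz, Correspondence functors and finiteness conditions, \emph{J. Algebra} \textbf{495} (2018), 150--198; arXiv:1902.05447.

\bibitem[Con63]{Connell}
I.~G. Connell, On the group ring, \emph{Canad. J. Math.} \textbf{15} (1963), 650--685.

\bibitem[Git17]{Gitlin}
A.~Gitlin, New examples of dimension zero categories, arXiv:1709.06971.

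\bibitem[LZ07]{LZ}
C.-H. Liu and J.~J. Zhang, Artinian Hopf algebras are finite dimensional, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 1679--1680.

\bibitem[Okn91]{Okninski}
J.~Okni\'nski, \emph{Semigroup Algebras}, Marcel Dekker, 1991.

\bibitem[Swe69]{Sweedler}
M.~E. Sweedler, Integrals for Hopf algebras, \emph{Ann. of Math. (2)} \textbf{89} (1969), 323--335.

\bibitem[Tom76]{Tominaga}
H.~Tominaga, On $s$-unital rings, \emph{Math. J. Okayama Univ.} \textbf{18} (1976), 117--134.

\bibitem[Wei94]{Weibel}
C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\bibitem[WG15]{WG}
J.~D. Wiltshire-Gordon, Categories of dimension zero, arXiv:1508.04107. Numbering refers to the version dated June 28, 2017.

\bibitem[Zel77]{Zelmanov}
E.~I. Zel$'$manov, Semigroup algebras with identities, \emph{Sibirsk. Mat. Zh.} \textbf{18} (1977), 787--798; English translation in \emph{Siberian Math. J.} \textbf{18} (1977), 557--565.

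\end{thebibliography}

\end{document}
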